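\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\fD{\mathfrak D}
\newcommand\ft{\mathfrak t}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\De{\Delta}
\newcommand\ka{\kappa}
\newcommand\spec{\operatorname{spec}}

\title[Periodic singular potentials]{A short proof of absolute continuity for Schr\"odinger operators with periodic singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hryniv and Mykytyuk that a Schr\"odinger operator $S$ with a real periodic potential in $W^{-1}_{2,loc}(\bR)$ has purely absolutely continuous band spectrum. The identity $\De(S)=T+T^{-1}$, with $\De$ the Hill discriminant and $T$ the shift by a period, is derived directly from the differential equation. Absolute continuity follows because $\De$ maps null sets to null sets. Selfadjointness and uniform resolvent continuity are proved for all real potentials in $W^{-1}_{2,unif}(\bR)$ by a Neumann series and a cut-off.
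\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The quasi-derivative method of Savchuk and Shkalikov \cite{SS} attaches an operator $S=-d^2/dt^2+q$ to every real distribution $q\in W^{-1}_{2,loc}(\bR)$. One writes $q=\si'+\tau$ with real $\si\in L_{2,loc}$ and $\tau\in L_{1,loc}$, puts $u^{[1]}:=u'-\si u$, and sets
\begin{gather}
 Su=l(u):=-(u^{[1]})'-\si u'+\tau u,\label{eq:act}\\
 \fD(S)=\{u\in L_2 \mid u,\,u^{[1]}\in W^1_{1,loc},\ l(u)\in L_2\}.\label{eq:dom}
\end{gather}
For $u\in W^1_{2,loc}$ the product $qu=(\si u)'-\si u'+\tau u$ is a distribution independent of the splitting of $q$, and $l(u)=-u''+qu$. Moreover,
\begin{equation}\label{eq:dom2}
 \fD(S)=\{u\in L_2\cap W^1_{2,loc}\mid -u''+qu\in L_2\}.
\end{equation}
Indeed, $u'=u^{[1]}+\si u\in L_{2,loc}$ for $u$ in \eqref{eq:dom}, while $(u^{[1]})'=\tau u-\si u'-l(u)\in L_{1,loc}$ for $u$ in \eqref{eq:dom2}.

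Hryniv and Mykytyuk \cite{HM1} showed that for periodic $q$ the spectrum of $S$ is purely absolutely continuous and consists of bands. Following the scheme of \cite[Ch.~XIII.16]{RS}, they decompose $S$ into a direct integral, prove that the fibres depend analytically on the quasimomentum, and exclude constant eigenvalue branches by a Pr\"ufer angle argument. Their proof of selfadjointness took the symmetry of $S$ for granted; this point was settled in \cite{MM} for periodic potentials and in \cite{HM2} for uniformly local ones. The band structure was also obtained by Korotyaev \cite{Ko}, by Djakov and Mityagin \cite{DM} through the resolvent, and by Mikhailets and Molyboga \cite{MM} through smooth approximation. Another standard route to absolute continuity uses boundary values of Weyl functions or subordinacy, and treats the band edges separately; see \cite{Si}, and \cite{LSW} for these tools in the singular setting.

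The purpose of this note is to prove the theorem with none of this machinery. Let $p$ be the period, $(Tu)(t):=u(t+p)$, and let $\De$ be the Hill discriminant. By the Cayley--Hamilton theorem, $Tu+T^{-1}u=\De(\la)u$ for all solutions of $l(u)=\la u$. A Riemann sum turns this into the operator identity
\begin{equation}\label{eq:magic}
 \De(S)=T+T^{-1}.
\end{equation}
The right-hand side is the Fourier multiplier $2\cos p\xi$, which is absolutely continuous. Since $\De$ is locally Lipschitz, $S$ is absolutely continuous too. Eigenvalues, band edges and closed gaps need no separate discussion.

For regular potentials, \eqref{eq:magic} is the ``magic formula'' of Damanik, Killip and Simon \cite[Sect.~5]{DKS}, who trace its version for Jacobi matrices to Na\u{\i}man and to Sebbar and Falliero. In \cite{DKS} Floquet theory, including absolute continuity, is background, and the formula serves to characterise isospectral potentials. Our contribution is to reverse the order: we prove \eqref{eq:magic} directly and deduce the spectral theory from it. A related idea occurs in \cite{MM}, where eigenvalues of $S$ are excluded because $T$ has none.

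The note is arranged as follows. Section~\ref{sec:split} splits a potential in $W^{-1}_{2,unif}$ by a convolution. Section~\ref{sec:sa} shows that $S$ is selfadjoint and bounded below, and Section~\ref{sec:cont} that its resolvent is continuous in $q$. These are the non-periodic results of \cite{HM1}. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:per}; of the earlier sections it needs only Remark~\ref{rem:per} and Section~\ref{sec:sa}. Besides textbook functional analysis, we use only the basic facts on linear differential equations stated at the start of Section~\ref{sec:per}.

\begin{example}
For the Kronig--Penney potential $q=\alpha\sum_{n\in\bZ}\delta(\cdot-n)$ (see \cite[Ch.~III.2]{AGHH}) one has $p=1$ and $\De(\la)=2\cos\sqrt\la+\alpha\la^{-1/2}\sin\sqrt\la$. When $\alpha=0$, identity \eqref{eq:magic} becomes d'Alembert's formula $2\cos\sqrt S=T+T^{-1}$.
\end{example}

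All function spaces are taken over $\bR$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L_2$, and use $(\cdot,\cdot)$ also for the duality between $W^{-1}_2$ and $W^1_2$. Finally, $\|f\|_{r,unif}:=\sup_t\|f\|_{L_r(t,t+1)}$.

\section{Splitting of potentials in $W^{-1}_{2,unif}$}\label{sec:split}

As in \cite{HM1}, let $\phi(t)$ equal $1-2t^2$ for $|t|\le\frac12$, $2(1-|t|)^2$ for $\frac12\le|t|\le1$, and zero elsewhere. Put $\phi_n:=\phi(\cdot-n)$; then $\sum_{n\in\bZ}\phi_n=1$ and $\int\phi=1$. The space $W^{-1}_{2,unif}$ consists of those $q\in W^{-1}_{2,loc}$ for which
\[
 \|q\|_{*}:=\sup_{n\in\bZ}\|q\phi_n\|_{W^{-1}_2}<\infty .
\]
Its structure is revealed by the usual separation of high and low frequencies.

\begin{theorem}\label{thm:split}
Every $q\in W^{-1}_{2,unif}$ can be written as $\si'+\tau$ with
\[
 \|\si\|_{2,unif}+\|\tau\|_\infty\le C\|q\|_*,
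\]
where $\si$ and $\tau$ are real if $q$ is. Conversely, $\|\si'+\tau\|_*\le C(\|\si\|_{2,unif}+\|\tau\|_{1,unif})$ for all $\si$ and $\tau$. The constant $C$ is absolute.
\end{theorem}

\begin{proof}
The function $k(t):=\mathbf 1_{(0,\infty)}(t)-\int_{-\infty}^t\phi$ is bounded, vanishes outside $[-1,1]$, and satisfies $k'=\delta-\phi$. Hence $q=\si'+\tau$ with $\si:=k*q$ and $\tau:=\phi*q$. Any $g\in W^{-1}_2$ equals $g_0+g_1'$ with $\|g_0\|,\|g_1\|\le\|g\|_{W^{-1}_2}$, and then
\[
 k*g=k*g_0+g_1-\phi*g_1,\qquad \phi*g=\phi*g_0+\phi'*g_1 .
\]
Thus $\|k*g\|+\|\phi*g\|_\infty\le C_1\|g\|_{W^{-1}_2}$. At most six of the pieces $g=q\phi_n$ contribute to $\si$ and $\tau$ on a given unit interval, which gives the first estimate. The second follows from
\[
 |((\si'+\tau)\phi_n,v)|\le\int_{n-1}^{n+1}\bigl(|\si|\,|(\phi_nv)'|+|\tau|\,|v|\bigr)
\]
and $\|v\|_\infty\le\|v\|_{W^1_2}$.
\end{proof}

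\begin{remark}\label{rem:per}
For a real $p$-periodic $q\in W^{-1}_{2,loc}$ the splitting is immediate. Take a real primitive $Q\in L_{2,loc}$ of $q$. Then $Q(t+p)-Q(t)$ is a constant $cp$, and $\si(t):=Q(t)-ct$ and $\tau:=c$ are $p$-periodic.
\end{remark}

\section{Selfadjointness and the domain of $S$}\label{sec:sa}

In this section $q=\si'+\tau$ with real $\si,\tau$ and $m:=\|\si\|_{2,unif}+\|\tau\|_\infty<\infty$. For $\ka\ge1$ we equip $W^1_2$ with the norm $\|u\|_+^2:=\|u'\|^2+\ka^2\|u\|^2$ and $W^{-1}_2$ with the dual norm $\|\cdot\|_-$. Then $-d^2/dt^2+\ka^2$ maps $W^1_2$ isometrically onto $W^{-1}_2$. The following is a version of the form bound of \cite{HM1}.

\begin{lemma}\label{lem:bound}
For $u\in W^1_2$ one has $\|qu\|_-\le3m\ka^{-1/2}\|u\|_+$.
\end{lemma}

\begin{proof}
On a unit interval $I$ we have $\max_I|u|^2\le\int_I(|u|^2+2|uu'|)$. Multiplying by $\int_I\si^2$ and summing over $I=[n,n+1]$ gives
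\[
 \|\si u\|^2\le m^2\bigl(\|u\|^2+2\|u\|\,\|u'\|\bigr)\le2m^2\ka^{-1}\|u\|_+^2 .
\]
Therefore $(qu,v)=-(\si u,v')-(u',\si v)+(\tau u,v)$ is at most
$(2\sqrt2\,\ka^{-1/2}\|\si\|_{2,unif}+\ka^{-2}\|\tau\|_\infty)\|u\|_+\|v\|_+$ in modulus; here the first bound was applied with $\|\si\|_{2,unif}$ in place of $m$, as its derivation allows.
\end{proof}

Fix $\ka\ge\max\{1,36m^2\}$. Multiplication by $q$ then has norm at most $\frac12$, so by the Neumann series
\[
 L:=-d^2/dt^2+q+\ka^2\colon\ W^1_2\to W^{-1}_2
\]
is invertible, with $\|L^{-1}\|\le2$. Also $(Lu,u)$ is real and lies between $\frac12\|u\|_+^2$ and $\frac32\|u\|_+^2$.

To pass from $L$ to the maximal operator $S$ we use cut-offs, as in the classical Povzner--Wienholtz theorem (cf.~\cite{HM2}). Choose $\chi\in C_0^\infty$ equal to $1$ on $[-1,1]$ and put $\chi_n(t):=\chi(t/n)$. For $u\in W^1_{2,loc}$,
\begin{equation}\label{eq:leib}
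 l(\chi_nu)-\chi_nl(u)=-2\chi_n'u'-\chi_n''u=-2(\chi_n'u)'+\chi_n''u .
\end{equation}

\begin{theorem}\label{thm:sa}
The operator $S$ is selfadjoint, $S\ge-\ka^2$, and $\fD(S)\subset W^1_2$. The resolvent $R:=(S+\ka^2)^{-1}$ is the restriction of $L^{-1}$ to $L_2$, and $S$ is the operator of the closed form $\ft(u,v):=(u',v')+(qu,v)$ on $W^1_2$.
\end{theorem}

\begin{proof}
Let $u\in\fD(S)$. Then $\chi_nu\in W^1_2$, and the last expression in \eqref{eq:leib} tends to zero in $W^{-1}_2$ because $u\in L_2$. So $L(\chi_nu)\to(S+\ka^2)u$ in $W^{-1}_2$. Hence $\chi_nu$ converges in $W^1_2$, and its limit can only be $u$.

By \eqref{eq:dom2} it follows that $\fD(S)=L^{-1}(L_2)$, and that $S+\ka^2$ is the inverse of $L^{-1}|_{L_2}$. The latter is a bounded, nonnegative, injective operator in $L_2$, so its inverse is selfadjoint and nonnegative. The last claim follows from the bounds on $(Lu,u)=\ft(u,u)+\ka^2\|u\|^2$.
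\end{proof}

\section{Dependence of the resolvent on the potential}\label{sec:cont}

Continuity in $q$ now comes from the resolvent identity.

\begin{theorem}\label{thm:cont}
Let $q_n,q\in W^{-1}_{2,unif}$ be real, with operators $S_n,S$, and let $\|q_n-q\|_*\to0$. Then every $\la\notin\spec S$ lies outside $\spec S_n$ for large $n$, and $\|(S_n-\la)^{-1}-(S-\la)^{-1}\|\to0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:split}, one $\ka$ serves for $q$ and all $q_n$. Since $L_n^{-1}-L^{-1}=L_n^{-1}(q-q_n)L^{-1}$, Theorem~\ref{thm:split} and Lemma~\ref{lem:bound} give $\|R_n-R\|\le12C\|q_n-q\|_*$. It remains to use the formula $(S-\la)^{-1}=R\,(1-(\la+\ka^2)R)^{-1}$ and the continuity of inversion.
\end{proof}

\section{The periodic case}\label{sec:per}

Let $q\in W^{-1}_{2,loc}$ be real and $p$-periodic, and take $\si,\tau$ from Remark~\ref{rem:per}. By Theorem~\ref{thm:sa}, $S$ is selfadjoint; let $E$ be its spectral measure. Put
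\[
 (Au)(t):=u(t+p)+u(t-p).
\]
We apply $A=T+T^{-1}$ to arbitrary functions on $\bR$. It commutes with $l$.

For $f\in L_{1,loc}$, the equation $l(u)-\la u=f$ is the system
\[
 \binom{u}{u^{[1]}}'=\begin{pmatrix}\si&1\\ \tau-\si^2-\la&-\si\end{pmatrix}\binom{u}{u^{[1]}}-\binom0f
\]
with locally integrable coefficients. By successive approximations, each Cauchy problem for it has a unique solution on $\bR$, which is continuous in $(t,\la)$ and entire in $\la$ (see \cite[Ch.~1]{Ze}).

The shift $T$ acts on the two-dimensional space of solutions of $l(u)=\la u$. Its matrix $M(\la)$, in terms of Cauchy data at $0$, is the fundamental matrix of the system at $t=p$. The coefficient matrix has zero trace, so $\det M(\la)=1$. The discriminant $\De(\la):=\operatorname{tr}M(\la)$ is entire, and real for real $\la$. The Cayley--Hamilton theorem reads $M+M^{-1}=\De$, that is,
\begin{equation}\label{eq:CH}
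 Au=\De(\la)u\qquad\text{whenever}\quad l(u)=\la u\ \text{ on }\bR.
\end{equation}

\begin{lemma}\label{lem:magic}
$\De(S)=A$ in $L_2$.
\end{lemma}

\begin{proof}
Fix $f\in L_2$ with support in $[-r,r]$ and a bounded interval $J\subset\bR$. For $\la\in J$ let $u_\la$ solve $l(u)-\la u=f$ with zero Cauchy data at $0$, and put $w_\la:=(A-\De(\la))u_\la$. On each of the half-lines $t>r$ and $t<-r$, the function $u_\la$ agrees with a solution of the homogeneous equation. By \eqref{eq:CH}, $w_\la$ vanishes for $|t|>r+p$. Consequently $\sup_{\la\in J}\|w_\la\|<\infty$, and since $A$ commutes with $l$,
\[
 w_\la\in\fD(S),\qquad (S-\la)w_\la=(A-\De(\la))f .
\]

For an interval $I\subset J$ set $g(I):=E(I)Af-\De(S)E(I)f$. Choosing any $\la\in I$, we get
\[
 g(I)=(S-\la)E(I)w_\la+\bigl(\De(\la)-\De(S)\bigr)E(I)f .
\]
So $\|g(I)\|\le K|I|$ with $K:=\sup_{\la\in J}\bigl(\|w_\la\|+|\De'(\la)|\,\|f\|\bigr)$. Split $J$ into $n$ disjoint intervals $I_j$ of equal length. The vectors $g(I_j)\in\operatorname{ran}E(I_j)$ are mutually orthogonal and add up to $g(J)$, whence
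\[
 \|g(J)\|^2\le nK^2(|J|/n)^2\to0\qquad(n\to\infty).
\]
Thus $\De(S)E(J)f=E(J)Af$. Both sides are bounded in $f$, so this holds for all $f\in L_2$. Now let $J$ increase to $\bR$ and use that $\De(S)$ is closed.
\end{proof}

\begin{corollary}\label{cor:ac}
The spectrum of $S$ is purely absolutely continuous.
\end{corollary}

\begin{proof}
Let $N\subset\bR$ be a compact set of Lebesgue measure zero. Since $\De$ is locally Lipschitz, $B:=\De(N)$ is also compact and of measure zero. By Lemma~\ref{lem:magic},
\[
 E(N)\le E(\De^{-1}(B))=\mathbf 1_B(\De(S))=\mathbf 1_B(A).
\]
The last operator is the Fourier multiplier $\mathbf 1_B(2\cos p\xi)$. This function vanishes almost everywhere, because $2\cos p\xi$ is a local diffeomorphism off a discrete set. So $E(N)=0$, and by inner regularity $E$ vanishes on all Borel null sets.
\end{proof}

It remains to locate the spectrum. The Weyl sequence below, and the argument after it showing that $\De'\ne0$ inside the bands, are classical; for the latter see, e.g., \cite[Sect.~4]{DF}.

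\begin{lemma}\label{lem:spec}
$\spec S=\{\la\in\bC\mid\De(\la)\in[-2,2]\}$.
\end{lemma}

\begin{proof}
One inclusion follows from $\sup_{\spec S}|\De|=\|\De(S)\|=\|A\|\le2$. Conversely, let $\De(\la)=2\cos\theta$ with $\theta$ real. Then $e^{i\theta}$ is an eigenvalue of $M(\la)$, so $l(u)=\la u$ has a nonzero solution with $Tu=e^{i\theta}u$. The functions $|u|^2$ and $|u'|^2$ are periodic and locally integrable. By \eqref{eq:leib}, $\chi_nu\in\fD(S)$ and $\|(S-\la)\chi_nu\|^2=O(1/n)$, while $\|\chi_nu\|\to\infty$. Hence $\la\in\spec S$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q\in W^{-1}_{2,loc}(\bR)$ be real and periodic. Then the operator $S$ given by \eqref{eq:act}--\eqref{eq:dom} is selfadjoint and bounded below, its spectrum is purely absolutely continuous, and
\[
 \spec S=\bigcup_{k\ge1}[a_k,b_k],\qquad a_1<b_1\le a_2<b_2\le\dots\to+\infty .
\]
The discriminant maps each band $[a_k,b_k]$ bijectively onto $[-2,2]$, and $\De'\ne0$ on $(a_k,b_k)$.
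\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:sa} and Corollary~\ref{cor:ac}, only the bands need attention. As $A$ is not a scalar, $\De$ is not constant, so the points where $\De=\pm2$ have no finite accumulation point. The spectrum has no isolated points by Corollary~\ref{cor:ac}. By Lemma~\ref{lem:spec} it is therefore the closure of the open set $G:=\{\la\in\bR\mid|\De(\la)|<2\}$.

Suppose that $\De'(\la_0)=0$ for some $\la_0\in G$. Then $\De(\la)-\De(\la_0)\sim\gamma(\la-\la_0)^j$ with $j\ge2$ and real $\gamma\ne0$. So $\operatorname{Im}\De$ changes sign on every small open upper semicircle centred at $\la_0$. This produces a nonreal $\la$ with $\De(\la)\in(-2,2)$, contrary to Lemma~\ref{lem:spec}. Hence $\De$ is strictly monotone on each component of $G$.

Each component is bounded. Otherwise $\De(\la)$ would have a finite limit $c$ as $\la\to+\infty$, and by Lemma~\ref{lem:magic} the norm of $(A-c)E((b,\infty))$ would tend to zero as $b\to+\infty$. The functions $f_n(t):=e^{int}\mathbf 1_{[0,p]}(t)$ are bounded in $L_2$ and tend to zero in $W^{-1}_2$. Thus $Rf_n\to0$ in $L_2$, and so $E((-\infty,b])f_n\to0$ for every $b$. It would follow that $(A-c)f_n\to0$, whereas $\|(A-c)f_n\|^2=(2+c^2)p$.

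The components of $G$ are thus bounded intervals, on each of which $\De$ runs monotonically from $\pm2$ to $\mp2$, and only finitely many of them meet any bounded set. The operator $S$ is bounded below, and it is unbounded since $\fD(S)\subset W^1_2$. So the components form an infinite sequence $(a_k,b_k)$ tending to $+\infty$, and the theorem follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also gives the description of the bands in \cite{HM1}. The equation $l(u)=\la u$ has a nonzero solution with $u(p)=e^{i\theta}u(0)$ and $u^{[1]}(p)=e^{i\theta}u^{[1]}(0)$ exactly when $\De(\la)=2\cos\theta$. The eigenvalues of this boundary value problem are therefore
\[
 \la_k(\theta)=\bigl(\De|_{[a_k,b_k]}\bigr)^{-1}(2\cos\theta),\qquad k\ge1 .
\]
Each $\la_k$ is continuous, has range $[a_k,b_k]$, and is analytic and strictly monotone on $(0,\pi)$ and on $(\pi,2\pi)$.
\end{remark}

\end{document}
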